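\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\title{Delta invariants and K-stability of log del Pezzo hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\msp}{\mathsf p}
\newcommand{\msq}{\mathsf q}

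\begin{document}

\begin{abstract}
We compute the $\delta$-invariant of quasi-smooth log del Pezzo hypersurfaces of arbitrary index, well-formed or not, outside finitely many families. We classify K-stability in all families.
\end{abstract}
\maketitle

\section{Introduction}

A Fano orbifold carries a K\"ahler--Einstein metric exactly when it is K-polystable (see \cite{LXZ}). For smooth del Pezzo surfaces the existence problem was solved by Tian \cite{Tian}. Among orbifold surfaces, the most studied examples are the weighted hypersurfaces
$$
S_d=\{f(x,y,z,t)=0\}\subset\PP(a_0,a_1,a_2,a_3),
$$
where $a_0\leq a_1\leq a_2\leq a_3$ have no common factor and $f$ is quasihomogeneous of degree $d$. We always assume that $f$ has no linear term, that $S_d$ is \textit{quasi-smooth} (the affine cone $\{f=0\}\subset\CC^4$ is smooth away from the origin), and that the \textit{index} $I=a_0+a_1+a_2+a_3-d$ is positive.

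We do not assume that $S_d$ is well-formed. Thus $S_d$ comes with the boundary $\Delta=\sum(1-1/r_\Gamma)\Gamma$, where $r_\Gamma$ is the order of the stabilizer in $\CC^*$ over a general point of the curve $\Gamma$, and
$$
-(K_{S_d}+\Delta)\sim_\QQ\mathcal O_{S_d}(I).
$$
The well-formed case is $\Delta=0$. K-stability and the $\delta$-invariant $\delta(S_d)$ of \cite{FO,BJ} always refer to the pair $(S_d,\Delta)$.

Well-formed hypersurfaces of index $1$ are K\"ahler--Einstein by \cite{Tian,JK,Ara,CPS10,CPS21}. For index $2$, many families were treated in \cite{BGN,CPS10,Zoo,CPS21,LP}, and K-unstable ones were found in \cite{KW}. Kim, Viswanathan and Won finished this case.

\begin{theorem}[\cite{KVW}]\label{theorem:KVW}
Every quasi-smooth member of the ten families of index $2$ in Corollary \ref{corollary:ten} below admits an orbifold K\"ahler--Einstein metric.
\end{theorem}

Jeong, Kim and Won have recently removed the restriction on the index.

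\begin{theorem}[{\cite[Theorem 2]{JKW}}]\label{theorem:JKW}
For well-formed $S_d$ of any index, K-polystability is decided by explicit criteria in each numerical family. If moreover $d=a_0+2a_3=a_1+2a_2$ and $a_0<a_1$, then $\delta(S_d)$ is given by explicit formulas.
\end{theorem}

These results use the lists of well-formed families, and for most families they compare $\delta(S_d)$ with $1$ through estimates. Without well-formedness there are many more families. Collins and Sz\'ekelyhidi \cite{CoSz} treated some series of them.

In this paper we compute $\delta(S_d)$ itself, and we drop well-formedness. For $w\in\RR^4_{\geq0}$, let $w(f)$ be the least $w$-weight of a monomial of $f$. Put
$$
\nu(w)=\frac{w_0+w_1+w_2+w_3-w(f)}{\frac{w_0}{a_0}+\frac{w_1}{a_1}+\frac{w_2}{a_2}+\frac{w_3}{a_3}-\frac{w(f)}{d}},\qquad \nu=\min\nu(w).
$$
The minimum is taken over all systems of weighted homogeneous coordinates and all $w\neq0$ with at least one zero entry. It exists because only finitely many Newton polytopes occur.

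\begin{theorem}[\textbf{Main Theorem}]\label{main theorem}
Let $S_d$ be as above, well-formed or not.
\begin{enumerate}
\item If $I>a_0$ or $a_2\geq13a_0$, then
$$
\delta(S_d)=\frac{3\nu}{I}.
$$
Only finitely many quintuples $(a_0,a_1,a_2,a_3,d)$ satisfy neither condition.
\item If $I\leq a_0$, then $S_d$ is K-stable.
\item Let $I>a_0$ and $d>a_2+a_3$. In suitable coordinates $f(0,y,z,t)$ appears in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|c|}
\hline
No. & $f(0,y,z,t)$ & $\rho_0$\\
\hline
1 & $t^2-G(y,z)$, $G$ squarefree & $a_0$\\
2 & $t^2-G(y,z)$, $G$ not squarefree & $(k+2)\big/\big(\frac{2k}{a_0}+\frac2M\big)$\\
3 & $G(y,z)$, $G$ squarefree & $a_0(a_1+a_2)/(a_0+d)$\\
4 & $ty^2+z^3$ & $5\big/\big(\frac6{a_0}+\frac3{a_1}\big)$\\
5 & $ty^i+z^2y$, $i\geq2$ & $(i+1)\big/\big(\frac{2i}{a_0}+\frac2{a_1}+\frac{i-1}{a_2}-\frac{2i}d\big)$\\
\hline
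\end{tabular}
\end{center}
In No.~2 there is one multiple irreducible factor, of degree $M$ and multiplicity $k$. The surface $S_d$ is K-stable if $I<3\rho_0$, K-semistable but not K-polystable if $I=3\rho_0$, and K-unstable if $I>3\rho_0$. Moreover, $\delta(S_d)=3\rho_0/I$ if $a_1\geq2a_0$ or $I\geq3\rho_0$.
\item Let $d\leq a_2+a_3$. In suitable coordinates $f=z_1z_2+g(y_1,y_2)$, where $m=\wt(z_1)\leq\wt(z_2)$ and $m_1=\wt(y_1)\leq m_2=\wt(y_2)$. Put $\rho_0=m_1$ if $m_2\mid d$, and $\rho_0=(\frac1{m_1}+\frac1m-\frac1d)^{-1}$ otherwise. Then
$$
\delta(S_d)=\min\left\{\frac{3\rho_0}{I},\frac{3m}{m+d}\right\},
$$
and $S_d$ is K-polystable if and only if $d=2m$ and $I<3\rho_0$.
\end{enumerate}
\end{theorem}

Parts (2)--(4) cover every $S_d$. By the correspondence described in \cite{BG}, they decide for every isolated quasihomogeneous hypersurface singularity in $\CC^4$ whether its link has a compatible Sasaki--Einstein metric with the Reeb field given by the weights. For the families of Theorem \ref{theorem:KVW} we obtain exact values.

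\begin{corollary}\label{corollary:ten}
All quasi-smooth members of the following families have the stated $\delta$-invariant.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$(a_0,a_1,a_2,a_3)$ & degree & $\delta$ & $(a_0,a_1,a_2,a_3)$ & degree & $\delta$\\
\hline
$(1,1,n,n)$ & $2n$ & $1$ & $(1,4,6,9)$ & $18$ & $3/2$\\
$(1,2,n+2,n+3)$ & $2n+6$ & $3/2$ & $(1,5,7,11)$ & $22$ & $75/64$\\
$(1,3,4,6)$ & $12$ & $3/2$ & $(1,6,10,15)$ & $30$ & $3/2$\\
$(1,4,5,7)$ & $15$ & $10/9$ & $(1,7,12,18)$ & $36$ & $45/37$\\
$(1,4,5,8)$ & $16$ & $18/17$ & $(1,8,13,20)$ & $40$ & $42/41$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

The formula in (1) is false without some hypothesis: Example \ref{example} gives a surface with $I=a_0$ and $\delta(S_d)<3\nu/I$. For the finitely many families left out of (1) we prove K-stability, but we do not compute $\delta$ in general. The constant $13$ is not claimed to be optimal.

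The numbers $\nu(w)$ come from degenerations of $f$ by weights, whose Futaki invariants were used in \cite{CoSz}. The value $\nu(1,0,0,0)=a_0$ gives the Lichnerowicz obstruction of \cite{GMSY}. Our lower bounds use the method of Abban and Zhuang \cite{AZ22}, as do \cite{KVW,JKW}. No list of families is needed.

\section{Local and Global Results}

\subsection{Notations}
\begin{itemize}
\item We write $S=S_d$, $(a,b,c,e)=(a_0,a_1,a_2,a_3)$ and $L=\mathcal O_S(1)$, so that $L^2=d/(abce)$.
\item A \textit{coordinate} is a member of some system of weighted homogeneous coordinates. For a coordinate $u$, the \textit{section} $C_u\subset S$ is cut out by $u=0$. The \textit{vertex} $\msp_u$ is the point where the other coordinates vanish.
\item We regard $S$ as a smooth orbifold. A point $\msp$ has a smooth chart with an action of its stabilizer $\boldsymbol\mu_r$, and we put $V=rL^2$. Smoothness, multiplicities and local intersection numbers at $\msp$ are understood in this chart. A local intersection number $k$ contributes $k/r$ to the global one.
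\item A \textit{weighted blow-up} $\pi$ at $\msp$ is a $\boldsymbol\mu_r$-equivariant orbifold weighted blow-up of the chart, with coprime weights $\alpha,\beta$ in some analytic coordinates. Its exceptional curve is $E$, and $v=\ord_E$. Strict transforms are marked by a tilde. We have
$$
A(E)=\alpha+\beta,\qquad r\alpha\beta\,E^2=-1,\qquad r\alpha\beta\,E\cdot\widetilde\Gamma=v(\Gamma),
$$
where $A$ denotes the log discrepancy.
\item The Seshadri constant is $\varepsilon_\msp=\inf_{\Gamma\ni\msp}\,rL\cdot\Gamma/\mult_\msp\Gamma$. It satisfies $\varepsilon_\msp^2\leq V$.
\end{itemize}

\subsection{Results for sections}
Quasi-smoothness has two consequences that we use repeatedly.
\begin{itemize}
\item[(Q1)] For each coordinate $u$, the polynomial $f$ contains a monomial $u^nu'$ with $n\geq1$, where $u'$ is a coordinate, possibly $u$. We call it a \textit{$u$-monomial}.
\item[(Q2)] If $f=\varphi\varphi'+\psi\psi'$ with four forms of positive degree, then these forms vanish simultaneously only at the origin. Hence all sections are reduced. Also, if the line $u=u'=0$ lies on $S$, then $f$ contains $u$ times a monomial in the two remaining coordinates.
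\end{itemize}

\begin{lemma}\label{lemma:intersection}
Let $\wt(u)=m$ and $\sigma=rm/(abce)$. Let the components $\Gamma_i$ of $C_u$ be given in the plane $u=0$ by equations of degrees $n_i$. Then
$$
rL\cdot\Gamma_i=\sigma n_i,\qquad r\Gamma_i\cdot\Gamma_j=\sigma n_in_j\ \ (i\neq j),\qquad r\Gamma_i^2=\sigma n_i(n_i+m-d).
$$
\end{lemma}

\begin{proof}
The scheme $\Gamma_i\cap\Gamma_j$ is the same in $S$ and in the plane, so the first two formulas are B\'ezout's theorem. The third follows from $\sum\Gamma_i\sim mL$.
\end{proof}

\subsection{Results for the projection from $\msp_t$}
For $\msp\neq\msp_t$, let $\bar\msp$ be its image in the orbifold $\Pi=\PP(a,b,c)$. Let $\bar r$ be the order of the stabilizer of $\bar\msp$, so that $r\mid\bar r$. Put $\eta=abc\,\varepsilon_{\bar\msp}/\bar r$.

Suppose that $\bar\msp$ lies on a coordinate line of weight $m$, and put $M=abc/(\bar rm)$. There are two possibilities. Either $\bar\msp$ is a vertex in suitable coordinates, with local coordinates of weights $m$ and $M$; or neither of the other two weights divides the other, and $M$ is their least common multiple. In the second case $M$ is at least twice the larger of them. In both cases
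\begin{equation}\label{eq:mV}
mV=\frac{r}{\bar r}\cdot\frac{d}{eM}.
\end{equation}

\begin{lemma}\label{lemma:plane}
We always have $\eta\geq a$. If $x\neq0$ at $\bar\msp$, then $\eta\geq b$. If $xy\neq0$ and $a\nmid b$, then $\eta\geq\min\{2b,c\}$. If $\bar\msp$ lies on no coordinate line of weight less than $2a$, then $\eta\geq2a$.
\end{lemma}

\begin{proof}
If an irreducible curve of degree $m$ is smooth at $\bar\msp$, then intersecting other curves with it gives $\eta\geq\min\{m,abc/(\bar rm)\}$. We apply this to the line $x=0$, to the line $y=0$, or to a binomial in $x,y$ of degree $\lcm(a,b)$. This gives the first three assertions.

The last assertion follows in the same way if $\bar\msp$ lies on some coordinate line, since then $m,M\geq2a$. Otherwise $a\nmid b$ and $b<c$, and we may assume that $c<2a$. Put $l=\gcd(c-b,b-a)$, $j=(c-b)/l$ and $k=(b-a)/l$. A curve $y^{j+k}=\lambda x^jz^k$ passes through $\bar\msp$. Its degree is $m=b(c-a)/l\geq2b$. Since $\bar r\mid l$, we have $abc/(\bar rm)\geq ac/(c-a)>2a$.
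\end{proof}

\begin{lemma}\label{lemma:projection}
Let $\msp\neq\msp_t$. If the fibre of the projection through $\msp$ is not contained in $S$, then $\varepsilon_\msp/V\geq e\eta/d$. In any case $\varepsilon_\msp/V\geq\min\{e\eta/d,\ abc/(\bar rd)\}$.
\end{lemma}

\begin{proof}
Take a rational $\varepsilon$ with $0<\varepsilon<\varepsilon_{\bar\msp}$. For divisible $k$, the forms of degree $k$ on $\Pi$ that vanish to order $k\varepsilon$ at $\bar\msp$ have no other common zero. Pulling them back gives $rL\cdot\Gamma\geq\varepsilon\mult_\msp\Gamma$ for every curve $\Gamma$ other than the fibre. The fibre is smooth at $\msp$ and has degree $1/(\bar re)$. Now divide by $V=rd/(abce)$.
\end{proof}

\section{K-stability}

\subsection{Stability Threshold}
For a prime divisor $E$ over $S$, put
$$
S_L(E)=\frac1{L^2}\int_0^\infty\vol(\pi^*L-\xi E)\dd\xi,\qquad\rho(E)=\frac{A(E)}{3S_L(E)}.
$$
Let $\rho_\msp$ be the infimum of $\rho(E)$ over all $E$ whose centre contains $\msp$, and let $\rho(S)=\inf_\msp\rho_\msp$. Then $\delta(S)=3\rho(S)/I$, so the formula in Theorem \ref{main theorem}(1) reads $\rho(S)=\nu$.

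\begin{theorem}[\cite{F19,Li,FO,BJ,LXZ}]\label{theorem:delta}
The orbifold $S$ is K-stable if and only if $\delta(S)>1$. It is K-semistable if and only if $\delta(S)\geq1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 4.14]{Z}}]\label{theorem:Zhuang}
Let $\mathbb G\subset\mathrm{Aut}(S,\Delta)$ be reductive. If $\delta(S)<1$, then $\rho(S)$ is the infimum of $\rho(E)$ over $\mathbb G$-invariant $E$. If $\rho(E)>I/3$ for all $\mathbb G$-invariant $E$, then $S$ is K-polystable.
\end{theorem}

We also use the following facts from \cite{BJ}. Let $S_k(E)$ be the largest order along $E$ of a $k$-basis type divisor $D\sim_\QQ L$. Then $S_k(E)\to S_L(E)$, and $S_k(E)\leq(1+o(1))S_L(E)$ uniformly in $E$.

\begin{lemma}\label{lemma:upper}
If all coordinates with $w_i>0$ vanish at $\msp\in S$, then $\rho_\msp\leq\nu(w)$. If there is no such point, then $\nu(w)\geq a$. Consequently $\rho(S)\leq\nu\leq a$.
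\end{lemma}

\begin{proof}
Choose a vertex $(l_0,\dots,l_3)$ of the Newton polytope of $f$ with $w$-weight $w(f)$. The monomials that are not divisible by the corresponding monomial form a basis of $\CC[x,y,z,t]/(f)$. Their generating function shows that in degree $k$ the average exponent of the $i$-th coordinate is
\begin{equation}\label{eq:average}
\frac k3\left(\frac1{a_i}-\frac{l_i}d\right)+o(k).
\end{equation}
Let $H=\sum(1/a_i-l_i/d)H_i$, where the $H_i\subset\CC^4$ are the coordinate hyperplanes. Then $\frac13H|_S$ is a limit of basis type divisors, so $(S,\Delta+\rho_\msp H|_S)$ is log canonical at $\msp$. By inversion of adjunction, $(\CC^4,\{f=0\}+\rho_\msp H)$ is log canonical along the orbit $\msp$. Evaluating on the monomial valuation $w$ gives $\rho_\msp\leq\nu(w)$.

If there is no such point, then $w(f)=0$, so $\nu(w)\geq a=\nu(1,0,0,0)$.
\end{proof}

\subsection{Local Analogues of the Stability Threshold}

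\begin{lemma}\label{lemma:reduction}
To bound $\rho_\msp$ from below, it suffices to consider curves through $\msp$ and weighted blow-ups at $\msp$.
\end{lemma}

\begin{proof}
The log canonical threshold at $\msp$ of a basis type divisor is computed by a curve or by a Koll\'ar component. A Koll\'ar component lifts to an invariant one on the chart \cite{LX}, and over a smooth surface germ it is given by a weighted blow-up \cite[Chapter 6]{Pro}. So if $\rho(E)\geq\lambda$ for all these divisors, then every $k$-basis type divisor has threshold at least $3\lambda-o(1)$ at $\msp$. Letting $k\to\infty$ gives $\rho_\msp\geq\lambda$.
\end{proof}

The next lemma is the argument of \cite[Lemma 3.2]{AZ23}. See \cite{CFST} for weighted versions.

\begin{lemma}\label{lemma:nef}
If $\pi^*L-\varepsilon E$ is nef on a weighted blow-up at $\msp$ and $\varepsilon>0$, then $3S_L(E)\leq\varepsilon+\alpha\beta V/\varepsilon$. Moreover, $\rho_\msp\geq\varepsilon_\msp/V$.
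\end{lemma}

\begin{proof}
Let $P(\xi)$ be the positive part of $\pi^*L-\xi E$. The function $W(\xi)=r\alpha\beta\,P(\xi)\cdot E$ is concave up to the pseudoeffective threshold \cite{LM}. It has integral $\alpha\beta V/2$, and it equals $\xi$ on $[0,\varepsilon]$. The number $S_L(E)$ is the first coordinate of the barycentre of the region under its graph. By concavity, this is at most the corresponding number for the triangle with vertices $(0,0)$, $(\varepsilon,\varepsilon)$, $(\alpha\beta V/\varepsilon,0)$. This proves the first assertion.

If $\alpha\leq\beta$, then $v(\Gamma)\leq\beta\mult_\msp\Gamma$, so we may take $\varepsilon=\alpha\varepsilon_\msp$. This gives $3S_L(E)\leq\alpha\varepsilon_\msp+\beta V/\varepsilon_\msp\leq A(E)V/\varepsilon_\msp$. For a curve $\Gamma\ni\msp$, the same comparison with a right triangle gives $3S_L(\Gamma)\leq L^2/(L\cdot\Gamma)\leq V/\varepsilon_\msp$.
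\end{proof}

Thus the bounds of Lemma \ref{lemma:projection} are lower bounds for $\rho_\msp$, and we use them as such.

\subsection{Abban--Zhuang Theory}
Let $Y$ be an irreducible curve that is smooth at $\msp$, or the exceptional curve of a weighted blow-up at $\msp$. Let $P(\xi)+N(\xi)$ be the Zariski decomposition of $\pi^*L-\xi Y$, and let $\tau$ be the pseudoeffective threshold. For a point $\msq\in Y$ over $\msp$ with stabilizer of order $r_\msq$, put
$$
s(\msq)=\frac6{L^2}\int_0^\tau\Big((P(\xi)\cdot Y)\ord_\msq\big(N(\xi)|_Y\big)+\frac{r_\msq}2(P(\xi)\cdot Y)^2\Big)\dd\xi.
$$
Then $(S_L(Y),s(\msq)/3)$ is the barycentre of the Okounkov body of the flag $(Y,\msq)$; see \cite[Theorem 6.4]{LM}. In the usual notation, $s(\msq)=3S(W^Y_{\bullet,\bullet};\msq)/A_Y(\msq)$.

\begin{theorem}[{\cite[Section 3]{AZ22}}]\label{theorem:AZ}
If the centre of a divisorial valuation $v'$ contains $\msq$, then
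$$
3S_L(v')\leq3v'(Y)S_L(Y)+\big(A(v')-v'(Y)A(Y)\big)s(\msq).
$$
In particular, $1/\rho_\msp\leq\max\{1/\rho(Y),\ \sup_\msq s(\msq)\}$.
\end{theorem}

We recall the argument, which takes place in a chart at $\msq$. A basis compatible with both $v'$ and $Y$ gives $\pi^*D=S_k(Y)Y+D'$ with $\ord_\msq(D'|_Y)\leq s(\msq)/3+o(1)$. By inversion of adjunction, $Y+3D'/(s(\msq)+o(1))$ is log canonical at $\msq$. Now evaluate $v'$ and let $k\to\infty$.

\subsubsection{Smooth components}

\begin{lemma}\label{lemma:smooth}
Let $f=\varphi\varphi'+\psi\psi'$, where $m=\deg\varphi\leq n=\deg\psi\leq d$ and $m<d$. Suppose that $\Gamma=\{\varphi=\psi=0\}$ is integral and smooth at $\msp$. Put $\Gamma'=\{\varphi=\psi'=0\}$ and
$$
\theta=\tfrac1m-\tfrac1d,\qquad\ell=rL\cdot\Gamma,\qquad K=\ell(d-n),\qquad k=(\Gamma\cdot\Gamma')_\msp.
$$
Then $k\leq K$, and for $Y=\Gamma$ we have
$$
3S_L(\Gamma)=\theta+\frac1n,\qquad s(\msp)=\ell+\theta\Big(k+\frac mn(K-k)\Big).
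$$
In particular, $s(\msp)\leq\ell+\theta K$ and $s(\msp)\leq\ell d/n+k\theta(1-m/n)$. The last inequality is strict if $n<d$. Also $\ell d/n=mV$, so $s(\msp)\leq mV$ when $k=0$.
\end{lemma}

\begin{proof}
We have $\Gamma+\Gamma'\sim mL$ and $rL\cdot\Gamma'=\ell(d-n)/n$. The curve $\{\psi=\varphi'=0\}\sim nL-\Gamma$ is disjoint from $\Gamma'$ by (Q2). So every component $Z$ of $\Gamma'$ satisfies $Z\cdot\Gamma=nL\cdot Z$ and $Z\cdot\Gamma'=(m-n)L\cdot Z$. In particular $r\Gamma\cdot\Gamma'=K$.

It follows that $L-\xi\Gamma$ is nef for $\xi\leq1/n$, that $\tau=1/m$, and that $N(\xi)=\frac{n\xi-1}{n-m}\Gamma'$ for $1/n<\xi\leq1/m$. The graph of $rP(\xi)\cdot\Gamma$ joins $(0,\ell)$ to $(1/n,\ell(d-m)/n)$ and, if $m<n$, continues linearly to $(1/m,0)$. Integration gives the two formulas. Finally, $\ell+\theta mK/n=\ell(d-m+mn/d)/n$.
\end{proof}

\subsubsection{Singular points of sections}
Let $C=\sum\Gamma_i$ be a section of weight $m$ that is singular at $\msp$, with $n_i$ and $\sigma$ as in Lemma \ref{lemma:intersection}. Take a weighted blow-up for which the initial form of $C$ is squarefree. Put $T=v(C)/m$ and $\varepsilon=\alpha\beta V/T$. For $\msq\in E$, let $\alpha_\msq\in\{\alpha,\beta,\alpha\beta\}$ be the weighted degree of the irreducible form that defines $\msq$.

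\begin{lemma}\label{lemma:singular}
Suppose that $\widetilde C$ is not big. There are numbers $h,\bar N_i\geq0$ such that
$$
3S_L(E)=2h+\sum v(\Gamma_i)\bar N_i,\qquad h\leq\varepsilon,\qquad s(\msq)\leq\frac h{\alpha_\msq}+\sum_{\widetilde\Gamma_i\ni\msq}\bar N_i.
$$
The last relation is an equality if $\boldsymbol\mu_r$ fixes $\msq$. If $v(\Gamma_i)/n_i\leq v(\Gamma_j)/n_j$, then $\bar N_i\leq\bar N_j$.

If all the ratios $v(\Gamma_i)/n_i$ are equal and $T\geq\varepsilon$, then $\widetilde C$ is not big, and
$$
3S_L(E)=T+\varepsilon,\qquad h=\varepsilon,\qquad\bar N_i=(T-\varepsilon)/v(C).
$$
\end{lemma}

\begin{proof}
We have $\tau=T$ and $N(\xi)=\sum N_i(\xi)\widetilde\Gamma_i$. Put
$$
W(\xi)=r\alpha\beta\,P(\xi)\cdot E=\xi-\sum v(\Gamma_i)N_i(\xi).
$$
Let $h$ and $\bar N_i$ be the averages of $3W/2$ and $3N_i$ for the probability measure $2W\dd\xi/(\alpha\beta V)$. The formulas for $S_L(E)$ and $s(\msq)$ follow, because $r_\msq\leq r\alpha\beta/\alpha_\msq$ with equality at fixed points. Favard's inequality \cite{Fav} for nonnegative concave functions states that $\int_0^TW^2\leq\frac4{3T}(\int_0^TW)^2$. This gives $h\leq\varepsilon$.

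We have $P\cdot\widetilde\Gamma_i\geq0$, with equality when $N_i>0$. By Lemma \ref{lemma:intersection}, this means
$$
(d-m)N_i=\max\Big\{0,\ \frac{v(\Gamma_i)}{n_i}\cdot\frac W{\alpha\beta\sigma}-1+\sum_jn_jN_j\Big\},
$$
which proves the monotonicity.

If the ratios are equal and $T\geq\varepsilon$, then $\pi^*L-\varepsilon E$ is nef and orthogonal to every $\widetilde\Gamma_i$. So $\widetilde C$ is not big. For $\varepsilon<\xi\leq T$ we get $P(\xi)=\frac{T-\xi}{T-\varepsilon}(\pi^*L-\varepsilon E)$ and $N(\xi)=\frac{\xi-\varepsilon}{m(T-\varepsilon)}\widetilde C$. Integration gives the stated values.
\end{proof}

In the next lemma $u_0,u_1,u_2,u_3$ are the coordinates in some order, the first three having weights $m,m_1,m_2$. We put $C=C_{u_0}$ and $\theta=1/m-1/d$.

\begin{lemma}\label{lemma:types}
Suppose that $C$ is singular at $\msp$.
\begin{itemize}
\item[(a)] Let $\msp=\msp_{u_3}$, $f|_{u_0=0}=G(u_1,u_2)$ and $m_1\leq m_2$. Put $\chi=1$ if $u_1\mid G$, and $\chi=0$ otherwise. Then
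$$
\rho_\msp\geq\min\left\{\frac{m(m_1+m_2)}{m+d},\ \frac1{\chi\theta+1/m_1}\right\}.
$$
Both terms are of the form $\nu(w)$.
\item[(b)] Suppose that, for some weighted blow-up, the initial form of $C$ is $\zeta_1^i+\zeta_2^j$ with $i,j\geq2$, and that the ratios $v(\Gamma_l)/n_l$ are equal. If $ij\geq m^2V$, then
$$
\rho_\msp\geq\min\left\{\frac{i+j}{ij/m+mV},\ \frac{\min\{i,j\}}{mV}\right\}.
$$
The first term is of the form $\nu(w)$ if $\msp=\msp_{u_3}$, $(\zeta_1,\zeta_2)=(u_1,u_2)$ and $jm_2=d$.
\item[(c)] Let $\msp=\msp_{u_3}$ and $f|_{u_0=0}=u_1\big(u_1^iu_3+G(u_1,u_2)\big)$, where $i\geq1$ and $G$ contains $u_2^j$ with $j\geq2$. If $m\leq2m_1$, then
$$
\rho_\msp\geq\min\left\{\frac{i+j}{j(i+1)\theta+j/m_1+i/m_2},\ \frac1{\theta+1/m_1},\ \frac{(i+1)m_1m_2}d\right\}.
$$
The first two terms are of the form $\nu(w)$.
\end{itemize}
\end{lemma}

Points of type (a) are analogues of Eckardt points; compare \cite{CFST}. Note that $mV=d/(m_1m_2)$ at $\msp_{u_3}$.

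\begin{proof}
We use Theorem \ref{theorem:AZ} and Lemma \ref{lemma:singular}.

(a) Take weights proportional to $(m_1,m_2)$. The ratios are equal and $T/\varepsilon=d/m$, so $1/\rho(E)=(2+d\theta)/(m_1+m_2)$. If $\msq$ is defined by a form $\gamma(u_1,u_2)$, then $s(\msq)\leq\theta+1/\deg\gamma$, and $\theta$ may be omitted if $\gamma\nmid G$. Since $G$ is squarefree and singular, $d\geq m_1+m_2$. Hence $s(\msq)\leq1/\rho(E)$ whenever $\deg\gamma\geq m_2$. The only other form is $u_1$. The two terms are $\nu(d,m_1,m_2,0)$ and $\nu(\chi,1,0,0)$.

(b) We have $T/\varepsilon=ij/(m^2V)\geq1$, and the first term is $\rho(E)$. Write $A=A(E)$. If $\msq\in\widetilde C$, then $\alpha_\msq\geq A/2$ and $v(C)\geq A$, so $s(\msq)\leq(2\varepsilon+T-\varepsilon)/A=1/\rho(E)$. Otherwise $s(\msq)\leq\varepsilon/\alpha_\msq\leq mV/\min\{i,j\}$. For the last assertion take $w=(ij,j,i,0)$.

(c) Take weights $(\alpha,\beta)$ proportional to $(j,i)$. Let $\msq_1,\msq_2\in E$ be the points defined by $u_1,u_2$. For the flag $(E,\msq_1)$, the leading monomial of the function $u_0$ is $u_1u_2^j$. So the monomials of a given degree that are not divisible by $u_1u_2^j$ have distinct leading monomials, and they form a basis. By \eqref{eq:average},
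$$
3S_L(E)=\alpha\Big(\theta+\frac1{m_1}\Big)+\beta\Big(j\theta+\frac1{m_2}\Big),\qquad s(\msq_1)=\theta+\frac1{m_1}.
$$
The same basis shows that $\tau=\max\{T,\alpha/m_1,\beta/m_2\}$. This equals $T=\alpha(i+1)/m$, because $m\leq2m_1$ and $im_1<jm_2$. So $\widetilde C$ is not big.

The section $C$ has two components, and the line $u_1=0$ has the larger ratio. Therefore $s(\msq)\leq s(\msq_1)$ for $\msq\neq\msq_2$. Finally, $s(\msq_2)\leq\varepsilon/\beta=mV/(i+1)$. The first two terms are $\nu(ij+j,j,i,0)$ and $\nu(1,1,0,0)$.
\end{proof}

\section{Proof of Main Theorem}

We divide the surfaces into four classes. By Lemma \ref{lemma:upper}, the equality $\rho(S)=\nu$ follows once $\rho_\msp\geq\nu$ for all $\msp$.

\subsection{$S_d$ with $d\leq a_2+a_3$}
If $d<2e$, then the $t$-monomial is a product of two distinct coordinates. Otherwise $c=e=d/2$, and the quadratic form in the coordinates of this weight is nondegenerate. In both cases a change of coordinates gives $f=z_1z_2+g(y_1,y_2)$ with $g$ squarefree. We use the notation of Theorem \ref{main theorem}(4). Then $I=m_1+m_2\leq d$, and $I>a$. If $m_1<m_2$, then $y_1\mid g$ if and only if $m_2\nmid d$.

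\begin{proposition}\label{proposition:A}
We have $\rho(S)=\nu=\min\{\rho_0,mI/(m+d)\}$. The surface is K-polystable if and only if $d=2m$ and $I<3\rho_0$.
\end{proposition}

\begin{proof}
Both terms are of the form $\nu(w)$, and the second is at most $I/3$. So for the first assertion we may assume that $\delta(S)<1$. The group $\CC^*$ acts by $(\lambda z_1,\lambda^{-1}z_2)$. Every invariant centre contains a fixed point, so by Theorem \ref{theorem:Zhuang} it suffices to bound $\rho_\msp$ at fixed points. With $\theta=1/m-1/d$, we have
\begin{equation}\label{eq:A}
\theta+\frac1n\leq\frac{2+d\theta}I=\frac{m+d}{mI}\qquad\text{for }n\geq m_2.
\end{equation}

At $\msp_{z_1}$ and $\msp_{z_2}$ the required bound follows from Lemma \ref{lemma:types}(a) and \eqref{eq:A}. Any other fixed point is given by $z_1=z_2=\gamma=0$, where $\gamma$ is an irreducible factor of $g$, of degree $n$ say. Apply Lemma \ref{lemma:smooth} to $\Gamma=\{z_1=\gamma=0\}$. Here $\ell=1/(d-m)$, with $k=0$ if $m\leq n$ and $k=K=1$ otherwise. In both cases
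$$
3S_L(\Gamma)=\theta+\frac1n,\qquad s(\msp)=\frac1{d-m}+\frac1n-\frac1d\leq\theta+\frac1n.
$$
Either \eqref{eq:A} applies, or $n=m_1<m_2$ and $\theta+1/n=1/\rho_0$. This proves the formula.

Thus $S$ is K-semistable exactly when $d=2m$ and $I\leq3\rho_0$. Assume this. Let $\mathbb G$ be generated by $\CC^*$ and the involution exchanging $z_1$ and $z_2$. A $\mathbb G$-invariant centre is either a point $z_1=z_2=\gamma=0$ as above, or a curve $\{\gamma(y_1,y_2)=0\}$ with $\gamma\nmid g$. Such a curve has $\rho=\deg\gamma\geq\rho_0$. The inequality \eqref{eq:A} is strict unless $S$ is the smooth quadric, which is K\"ahler--Einstein. So $S$ is K-polystable if $I<3\rho_0$, by Theorem \ref{theorem:Zhuang}.

If $I=3\rho_0$, then the curve $\{y_1=0\}$ or $\{z_1=y_1=0\}$ has $\rho=I/3$. It induces a test configuration with zero Futaki invariant \cite{F19}. The central fibre is given by $z_1z_2+y_2^k$ or $z_1z_2+y_1y_2^k$ with $k\geq2$. It is not quasi-smooth, so the test configuration is not a product.
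\end{proof}

\subsection{$S_d$ with $d=2a_3>a_2+a_3$}
We may write $f=t^2-g(x,y,z)$, so $S\to\Pi$ is finite and branched over the quasi-smooth curve $B=\{g=0\}$. Lemmas \ref{lemma:plane} and \ref{lemma:projection} give
\begin{equation}\label{eq:half}
\rho(S)\geq a/2.
\end{equation}
We have $I=a+b+c-d/2$. The $z$-monomial gives $d\geq2c+a$, so $I\leq3b/2$. If $I>a$, then $d<2b+2c$. In that case $g(0,y,z)$ has at most one multiple factor, and this factor is a coordinate. This gives No.~1 and No.~2 of the table, and $\rho_0$ is of the form $\nu(w)$.

\begin{proposition}\label{proposition:B}
If $I>a$ or $c\geq13a$, then $\rho(S)=\nu$. If $I>a$, then either $\rho(S)=\rho_0$, or $b<2a$ and $\rho(S)>I/3$.
\end{proposition}

We assume that $I>a$ or $c\geq13a$. Note that
\begin{equation}\label{eq:4c}
d\geq4c\ \Longrightarrow\ I\leq a\text{ and }c<a+b\ \Longrightarrow\ b>12a.
\end{equation}
Call $\msp$ a \textit{tangency point} if $B$ meets a coordinate line of weight $m<2a$ at $\bar\msp$ with multiplicity $k\geq2$. Put
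$$
J(k,m,M)=\frac{k+2}{2k/m+2/M}.
$$
Since $m<2M$, this number decreases with $k$ and exceeds $m/2$. If $\bar\msp$ is a vertex, it is of the form $\nu(w)$. Let $\rho_1\geq\nu$ be the minimum of $a$ and the numbers $J$ for all tangencies at vertices.

\begin{lemma}\label{lemma:tangency}
Every tangency point satisfies $\rho_\msp\geq\rho_1$.
\end{lemma}

\begin{proof}
The section has initial form $\zeta^k+t^2$. It is irreducible, or it has two components exchanged by $t\mapsto-t$. Also $mV=2/M$ by \eqref{eq:mV}. So $\rho_\msp\geq\min\{J,M\}$ by Lemma \ref{lemma:types}(b). It remains to treat the case where $\bar\msp$ is not a vertex.

If the line is $x=0$ or $y=0$, then $d\geq kM\geq4c$. By \eqref{eq:4c} the line is $x=0$, and $M=\lcm(b,c)\geq bc/(c-b)>12c>d$, which is impossible. If the line is $z=0$, then $c<2a$, so $I>a$ and $d<8a$. We have $M=\lcm(a,b)=ja$ with $j\geq3$, and $a/c\leq a/b\leq(j-1)/j$. Hence $k=2$ and $J>a$.
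\end{proof}

\begin{lemma}\label{lemma:other}
Every point satisfies $\rho_\msp\geq\rho_1$, except possibly in the following situation: $c<2a$, $\bar\msp=\msp_u\notin B$, $\wt(u)<c$, and $d/\wt(u)\in\{4,6\}$. In that situation $\rho_\msp\geq\min\{\rho_1,c/2\}$.
\end{lemma}

\begin{proof}
If $\bar\msp$ lies on no coordinate line of weight less than $2a$, then $\rho_\msp\geq\eta/2\geq a$. Otherwise choose such a line of least weight $m$. By Lemma \ref{lemma:tangency} we may assume that $\msp$ is not a tangency point, so the section is smooth at $\msp$. Let $\Gamma$ be its component through $\msp$. If the section is irreducible, then $\rho(\Gamma)=m$. If not, then $\Gamma$ contains a tangency point, so $\rho(\Gamma)\geq\rho_1$. By Lemma \ref{lemma:smooth}, $s(\msp)\leq2r/(\bar rM)$.

We are done unless $M<2a$ and $r=\bar r$. Then $\bar\msp$ is a vertex $\msp_u$ whose local coordinates both have weight less than $2a$. It is not on $B$, since otherwise $\msp$ would be a tangency point. So $t\neq0$ at $\msp$, and $r=\bar r$ means that $d/\wt(u)$ is even, hence at least $4$. By \eqref{eq:4c}, $\wt(u)<c$. Therefore $M=c<2a$, $I>a$ and $d<8a$.
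\end{proof}

\begin{lemma}\label{lemma:exceptionalB}
In the exceptional situation of Lemma \ref{lemma:other}, either $\rho_1\leq c/2$, or $\rho_\msp\geq\min\{a,\nu(w)\}$ for some $w$ with $\nu(w)>I/3$.
\end{lemma}

\begin{proof}
Since $d<2b+2c$, the $z$-monomial is $z^2x$, $z^3x$, $z^2y$ or $z^3$. After exchanging $x$ and $y$ if $a=b$, we are in one of three cases.

\textbf{Case 1:} $d\neq3c$, and $g$ contains $z^2x$ or $z^3x$. We may assume that $x=0$ is tangent to $B$ at $\msp_z$. So $\rho_1\leq J(2,a,b)=2ab/(a+2b)\leq\max\{3a/4,b/2\}$. We are done if $c\geq3a/2$. Otherwise $4a\leq d<6a$ forces $d=3c+a=4b$. Then $b<c<4b/3$, and $g(0,y,z)$ is a multiple of $y^4$. Since $d-3a>c$, the $x$-monomial of $g$ gives $d\geq5a$, that is, $b\geq5a/4$. Hence
$$
\rho_1\leq J(4,a,b)=\frac{3ab}{a+4b}\leq\frac{4b-a}6=\frac c2.
$$

\textbf{Case 2:} $g$ contains $z^2y$, and $a<b<c$. Then $d<6a$. Since $d>2b+c$, the $y$-monomial of $g$ gives $d\geq3b+a>4a$. So $d=4b$, $c=3b/2$, and $\rho_1\leq J(2,b,a)<2b/3<c/2$.

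\textbf{Case 3:} $d=3c$. Then $\wt(u)=3c/4$. Let $u'$ be the coordinate on $\Pi$ other than $u$ and $z$, and let $m'\in(c/2,c]$ be its weight. The $u'$-monomial gives
$$
m'/c\in\left\{\tfrac34,\tfrac9{16},1,\tfrac23,\tfrac35\right\}.
$$
In the first two cases $g=z^3+ug'(u,u')$ after a linear change, so $\rho_1\leq J(3,3c/4,c)=c/2$. In the other cases $g=u^4+G(u',z)$, where $u'\nmid G$ unless $m'=c$. Then $\msp$ is of type (a) for the coordinate $t\pm u^2$, and $\rho_\msp\geq\min\{a,(m'+c)/3\}$. The second term is of the form $\nu(w)$, and it exceeds $I/3$ because $I=m'+c/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:B}]
The three lemmas show that $\rho(S)=\nu$, and that this number is $a$, or a number $J$ at a vertex, or the number $\nu(w)$ of Lemma \ref{lemma:exceptionalB}. The last possibility requires $b<2a$. So does a tangency with a line of weight $m\geq b$, and for it $J>b/2\geq I/3$. The remaining possibilities give $\rho(S)=\rho_0$.
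\end{proof}

\subsection{$S_d$ with $d>2a_3$ and $I>a_0$}\label{subsection:C}
Suppose first only that $d>2e$. Since $d<a+3e$, the $t$-monomial has the form $t^2u$. Thus
\begin{equation}\label{eq:m}
d=2e+m_t,\qquad I=a+b+c-e-m_t,\qquad m_t\in\{a,b,c,e\}.
\end{equation}

Now let $I>a$. Then $m_t=a<b$, $I=b+c-e\leq b$ and $d<2b+2c-a$. Completing the square gives
$$
f=t^2x+tq(y,z)+g(x,y,z).
$$
Since $c<\deg q<b+c$, either $q=0$, or $b<c$ and $q=y^i$ with $i\geq2$. If $f$ contains a power of $z$, then it is $z^3$. Otherwise the line $x=y=0$ lies on $S$, and (Q2) shows that $f$ contains $z^2y$. In particular $3b\leq2c+b\leq d\leq3c$ and $c<e<2c$.

If $q=0$, we get No.~3. Let $q=y^i$, so that $d=2ib-a$ and $c>(i-1)b$. If $d=2c+b$, then $b\nmid d$, and completing the square in $z$ gives No.~5. If $d=3c$, then $i=2$ and $b<c<4b/3$, which gives No.~4. In all cases $\msp_t$ is the only singular point of $C_x$.

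Put $\theta=1/a-1/d$. We claim that
\begin{equation}\label{eq:rho0}
\frac1{\rho_0}\geq\theta+\frac1b\geq\frac1a+\frac1{2e}=\frac d{2ae}.
\end{equation}
The second inequality follows from $d\geq3b$. For No.~3 and No.~5, the first follows from $\theta\geq1/b-1/c$ and $d\geq b+2c$. For No.~4 it follows from $d<4b$.

\begin{proposition}\label{proposition:C}
We have $\rho(S)=\nu\leq\rho_0$. Either $\rho(S)=\rho_0$, or $b<2a$ and $\rho(S)>I/3$.
\end{proposition}

\begin{lemma}\label{lemma:C1}
We have $\nu\leq\rho_0\leq\rho_{\msp_t}$ and $\rho(S)\geq\min\{\rho_0,be/d\}$.
\end{lemma}

\begin{proof}
For No.~3, 4 and 5 the point $\msp_t$ has type (a), (b) and (c) respectively, and $\rho_0$ is the first term in Lemma \ref{lemma:types}. The other terms are at least $\min\{(\theta+1/b)^{-1},2b/3\}$. This equals $(\theta+1/b)^{-1}$, which is at least $\rho_0$.

Let $\msp\neq\msp_t$. Suppose that $\bar\msp$ lies on a coordinate line of least weight $m<2a$, and that the section is smooth at $\msp$. The component through $\msp$ has degree $n\geq\max\{m,b\}$. So Lemma \ref{lemma:smooth}, \eqref{eq:mV} and \eqref{eq:rho0} give
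\begin{equation}\label{eq:Csmooth}
\rho_\msp\geq\min\left\{\rho_0,\ \frac{\bar r}r\cdot\frac{eM}d\right\}.
\end{equation}
This applies on $C_x\setminus\{\msp_t\}$, with $M\geq b$. Off $C_x$ the projection is finite, so $\rho_\msp\geq e\eta/d\geq be/d$.
\end{proof}

We have $be/d>b/3\geq I/3$, and $be/d\geq\rho_0$ if $b\geq2a$. So it remains to prove that $\rho_\msp\geq\nu$ when $a<b<2a$. We assume this for the rest of the subsection.

\begin{lemma}\label{lemma:C2}
We have $\rho_\msp\geq\nu$ in the following two cases: $x=0$ at $\msp$ and $M=b$; or $x\neq0$ at $\msp$ and $C_y$ is singular there. Every point satisfies $\rho_\msp\geq\min\{\nu,ce/d\}$.
\end{lemma}

\begin{proof}
In the first case we may assume that $\bar\msp=\msp_z$ and that $f$ contains $z^2y$. If $r<\bar r$, we use \eqref{eq:Csmooth}. Otherwise $\msp=\msp_z$, because $c\nmid e$. We have $f|_{y=0}=x(t^2+\lambda x^jz+\lambda'x^n)$. If $\lambda=0$, the point has type (a). If $\lambda\neq0$, then $j\geq2$ and the point has type (c), with third term $(j+1)ae/d>a$.

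In the second case $f$ contains $z^3$, since the reduced curve $t^2+\lambda z+\lambda'=0$ is smooth. So $C_y$ is irreducible, with a node or an ordinary cusp at $\msp$, and $bV\leq3/e\leq3/b$. Lemma \ref{lemma:types}(b) gives $\rho_\msp\geq5b/9$. On the other hand, $\rho_0<b/2$ in No.~3 and $\rho_0<5b/9$ in No.~4.

At the other points $\msp\neq\msp_t$ with $xy=0$, we apply \eqref{eq:Csmooth} with $M\geq c$. If $xy\neq0$, then $\eta\geq\min\{2b,c\}$, and we use Lemma \ref{lemma:projection} and \eqref{eq:rho0}.
\end{proof}

\begin{lemma}\label{lemma:five}
If $\rho_0>ce/d$, then $S$ is one of the following surfaces.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
 & $(a,b,c,e)$ & $f$\\
\hline
(i) & $(6,8,8,9)$ & $t^2x+y^3+z^3+x^4$\\
(ii) & $(8,10,11,12)$ & $t^2x+ty^2+z^2y+x^4$\\
(iii) & $(12,15,16,18)$ & $t^2x+ty^2+z^3+x^4$\\
(iv) & $(9,12,13,15)$ & $t^2x+ty^2+z^3+x^3y$\\
(v) & $(8,11,12,14)$ & $t^2x+ty^2+z^3+x^3z$\\
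\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
By \eqref{eq:rho0} we have $c<2a$.

Consider No.~3 with $b<c$. If $d=2c+b$, then $b\mid2c$ because $G$ is squarefree. This gives $\rho_0<b/2\leq c/3<ce/d$. If $d=3c$, then $b\mid2c$ or $b\mid3c$, so $c\geq4b/3$ and $a<2b-c\leq c/2$. Both are impossible. Hence $b=c$, and the hypothesis reads $12ab>9b^2-a^2$, which implies $a/b>2/3$. The $x$-monomial shows that $a/b$ has the form $3/n$ or $2/n$. So $a/b=3/4$, which is (i).

In No.~4 and No.~5 we have $i=2$, since $c>(i-1)b$. So $e=2b-a$, $d=4b-a$, and $c$ is $(4b-a)/3$ or $(3b-a)/2$ respectively. Since $b<c<2a$, the table gives $\rho_0<2a/3$. If $b\geq3a/2$, then $ce/d\geq\frac{5a}3\cdot\frac25=\frac{2a}3$. So $b<3a/2$, and the $x$-monomial is $x^4$, $x^3y$ or $x^3z$. For No.~4 this gives (iii), (iv) and (v). For No.~5 it gives (ii), $(6,8,9,10)$ and $(5,7,8,9)$. For $(6,8,9,10)$ the section $C_y$ is not reduced. For $(5,7,8,9)$ we have $\rho_0<3<ce/d$.

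In (ii)--(v) the listed monomials are the only ones of degree $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:C}]
Only the five surfaces of Lemma \ref{lemma:five} remain. On them, the sections over coordinate lines of $\Pi$ are smooth away from the vertices. By \eqref{eq:rho0}, \eqref{eq:Csmooth} and Lemma \ref{lemma:plane}, we have $\rho_\msp\geq\rho_0$ unless $\bar\msp$ is a vertex and $r=\bar r$, in which case $t=0$. In view of Lemma \ref{lemma:C2}, this leaves $\msp_y$ in (ii)--(v) and $\msp_x$ in (v).

At $\msp_y$ we use the section $C_t$. In (iii) and (v) the point has type (a). In (ii) and (iv) the section is irreducible and the point has type (b). The first term is of the form $\nu(w)$. The second is $11/2$ and $9$ respectively, so it exceeds $2a/3>\rho_0$. At $\msp_x$ in (v) we have $f|_{z=0}=t(tx+y^2)$. This is type (c), with third term $77/9>a$.
\end{proof}

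\subsection{$S_d$ with $d>2a_3$ and $I\leq a_0$}
Smooth cubic surfaces are K-stable \cite{Tian}, so we assume that $a<e$. By \eqref{eq:m} and $I\leq a$,
\begin{equation}\label{eq:Id}
Id\leq b(a+2c)<3bc,\qquad Id\leq a(b+c+e)\leq3ae,\qquad d<a+2b+2c.
\end{equation}
For the first inequality, write $Id=(b-\xi-\xi')(a+2c+2\xi+\xi')$ with $\xi=e-c$ and $\xi'=m_t-a$. For the second, note that $I(a+b+c+e-I)$ increases for $I\leq a$. Put $\theta=1/a-1/d$.

\begin{proposition}\label{proposition:D}
We have $\rho(S)>I/3$. If $c\geq13a$, then $\rho(S)=\nu$.
\end{proposition}

Lemmas \ref{lemma:plane}, \ref{lemma:projection} and \ref{lemma:smooth} give
\begin{equation}\label{eq:D}
\rho_\msp\geq
\begin{cases}
bc/d&\text{if }\msp\notin C_x,\\
\min\{\rho(\Gamma),bc/d\}&\text{if $C_x$ is smooth at $\msp$},
\end{cases}
\end{equation}
where $\Gamma$ is the component of $C_x$ through $\msp$. Every component has $\rho(\Gamma)>a/2$. So for the first assertion we only need to consider the singular points of $C_x$.

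\begin{lemma}\label{lemma:D1}
If $C_x$ is singular at $\msp\neq\msp_t$, then $\rho_\msp>I/3$.
\end{lemma}

\begin{proof}
If the fibre of the projection through $\msp$ is not in $S$, then $\rho_\msp\geq ae/d\geq I/3$. Equality in the last step forces $b=c=e=d/3$. But $f$ contains $x$ times a monomial in $y,z,t$, so then $a=b$, which we have excluded.

Otherwise the fibre is a component $\{x=\gamma(y,z)=0\}$ of $C_x$, of degree $n<d$, and it is smooth at $\msp$. In Lemma \ref{lemma:smooth} we have $\ell\leq1/e$, and $k\leq2$ because $K<d/e\leq3$. Thus
$$
Is(\msp)<\frac{Id}{en}+2\Big(1-\frac an\Big)\leq2+\frac an\leq3.\qedhere
$$
\end{proof}

\begin{lemma}\label{lemma:D2}
If $C_x$ is singular at $\msp_t$, then every weighted blow-up at $\msp_t$ has $\rho(E)\geq2I/5$.
\end{lemma}

\begin{proof}
Here $m_t=a$ and $f|_{x=0}=tq(y,z)+G(y,z)$, with $\deg q<2b+c$. Also $V=d/(abc)$, and
\begin{equation}\label{eq:Eck}
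I(a+d)=2I(a+b+c-I)\leq2a(b+c).
\end{equation}

Let $\Gamma\ni\msp_t$ be a component of $C_x$ of degree $n$ that is not a coordinate line. We claim that $\lct_{\msp_t}(\Gamma)\geq(b+c)/n$. Its equation is $tq'+G'$, and $n\geq b+c$. If $q'=0$, then $\Gamma$ is an irreducible binomial curve, and equality holds. Otherwise $q'\mid q$. If $q'$ is squarefree, the threshold is $\min\{1,(b+c)/\deg q'\}$. If not, then the bound on $\deg q$ shows that $q'=u^i$, where $\{u,u'\}=\{y,z\}$ in suitable coordinates. As $\Gamma$ is irreducible, $G'$ contains a power $u'^j$, and its other monomials lie above the segment joining $u^i$ and $u'^j$. So the threshold is $\min\{1,1/i+1/j\}\geq(b+c)/n$.

Put $A=\alpha+\beta$ with $\alpha\leq\beta$.

\textbf{Case 1:} $v(\Gamma)\leq nA/(b+c)$ for all components $\Gamma$. Put $\varepsilon=\alpha\beta(b+c)/(bcA)$. Then $\varepsilon<2\alpha/a\leq v(C_x)/a$, and $\pi^*L-\varepsilon E$ is nonnegative on every $\widetilde\Gamma$. So it is nef. By Lemma \ref{lemma:nef} and \eqref{eq:Eck},
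$$
\frac1{\rho(E)}\leq\frac{b+c}{4bc}+\frac d{a(b+c)}\leq\frac5{2I}.
$$

\textbf{Case 2:} some component has $v(\Gamma)>nA/(b+c)$. By the claim it is a coordinate line. Put $n'=b+c-n$, so that $\ell=1/n'$. Lemma \ref{lemma:smooth} gives
$$
3nS_L(\Gamma)+n's(\msp_t)\leq2+d\theta=(a+d)/a.
$$
Since $n/(b+c)<v(\Gamma)/A\leq1$, Theorem \ref{theorem:AZ} gives
$$
\frac1{\rho(E)}\leq\max\left\{3S_L(\Gamma),\frac{a+d}{a(b+c)}\right\}\leq\frac2I.\qedhere
$$
\end{proof}

Every curve contains a point other than $\msp_t$, and $C_x$ has finitely many singular points. So these lemmas and Lemma \ref{lemma:reduction} prove that $\rho(S)>I/3$.

Now let $c\geq13a$. If $d\geq3c$, then \eqref{eq:Id} gives $c<a+2b$, so $b>6a$. If $d<3c$, then the $z$-monomial is $z^2x$ or $z^2y$, and $I\leq a$ forces $b<c=e$ and $d=2c+b$. In that case the line $x=y=0$ lies on $S$, and (Q2) gives $a=b$. The next two lemmas treat these two possibilities.

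\begin{lemma}\label{lemma:D3}
If $d\geq3c$ and $b>6a$, then $\rho(S)=\nu$.
\end{lemma}

\begin{proof}
We have $bc/d>b/5>a$. A component of $C_x$ either contains a singular point of $C_x$, or equals $C_x$ and has $\rho=a$. So by \eqref{eq:D} it suffices to treat the singular points of $C_x$. We show that each of them is a vertex as in Lemma \ref{lemma:types}, with $C_x$ irreducible and $jm_2=d$ in type (b). This suffices, because $a^2V<1$ and the terms not of the form $\nu(w)$ are at least $2bc/d>a$. Put $\kappa=a-I\in[0,a)$, so that $d=b+c+e+\kappa$.

\textbf{Case 1:} $m_t\geq b$. Then $e-c\leq\kappa$, and $d\geq3c$ gives $c-b\leq2\kappa$. So $2e<d-a<d\leq3b+6\kappa<4b$. Thus all monomials in $y,z,t$ of degree $d$ or $d-a$ are cubic. The reduced cubic cone $f|_{x=0}=0$ has finitely many singular lines, each invariant under the weighted action. So a singular point is a vertex $\msp_u$. There $f$ contains $xu^3$, whence $3\wt(u)=d-a$. Write $f|_{x=0}=uQ(u',u'')+G(u',u'')$.

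If $Q=0$, we get type (a). If $Q=u'^2$, then $3\wt(u')\neq d$, and the cubic becomes $uu'^2+u''^3$ or $u'(uu'+u''^2)$. These are types (b) and (c).

If $Q$ has rank $2$, the cubic becomes $uu'u''+\lambda'u'^3+\lambda''u''^3$. By degrees we may assume that $\lambda''=0$. Then $\msp_{u''}$ is singular, so $3\wt(u'')=d-a$ and $3\wt(u')=d+2a$. Hence $\lambda'=0$, and $\msp_{u'}$ is a singular point of the wrong weight. So this case does not occur.

\textbf{Case 2:} $m_t=a$. Then $f|_{x=0}=tq(y,z)+G(y,z)$, where $\deg q=b+c+\kappa$ and $d=2\deg q-a$. If $q=0$, we get type (a). Let $q\neq0$. If $b=c$, then $d=4b-a$ and $G=0$, and (Q2) fails for the line $x=t=0$. So $b<c$, and the monomials of $q$ are among $z^2$, $yz$, $y^i$.

If $q$ contains $z^2$, then $c=b+\kappa$, $q=z^2$ and $d=4c-a$. The only possible monomial of $G$ is $y^lz^{4-l}$ with $l\kappa=a$. As $C_x$ is reduced, its equation is $tz^2+y^4$ or $z(tz+y^3)$. These are types (b) and (c).

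Suppose that $q$ does not contain $z^2$. If $d\geq3c+b$, then $c<a+b$, so $q=yz$ and $d=2b+2c-a$, a contradiction. Hence the $z$-monomial gives $d\in\{3c,3c+a\}$. If $q$ contains $yz$, then $e=b+c-a$ and $c\in\{2b-a,2b-2a\}$. The $y$-monomial then gives $b\mid ja$ for some $1\leq j\leq6$, which is impossible. So $q=y^i$ and $(i-3)b\in\{3\kappa-a,3\kappa-2a\}$, which forces $i=3$. As $C_x$ is reduced, $G$ contains $z^3$. So $C_x$ is irreducible with initial form $y^3+z^3$, which is type (b).

In every alternative of Case 2, the only singular point of $C_x$ is $\msp_t$.
\end{proof}

\begin{lemma}\label{lemma:D4}
If $a=b$, $c=e\geq13a$ and $d=2c+a$, then $\rho(S)=\nu$.
\end{lemma}

\begin{proof}
We measure weights, $\rho$ and $\nu$ in units of $a$. So $c=n\geq13$ is rational and $d=2n+1$. We have
$$
f=xQ_1(z,t)+yQ_2(z,t)+(\text{terms of degree at most $1$ in $z,t$}),
$$
with coprime quadratic forms $Q_1,Q_2$. Let $\Lambda=\{x=y=0\}$. Then $C_x=\Lambda+F$, where $F$ is given by $Q_2+y^nl(z,t)+\lambda y^{2n}$ and $l$ is linear. If $n$ is not an integer, then $l=0$. Note that $1/\nu\geq1/\nu(1,1,0,0)=\theta+1$.

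\textbf{Case 1:} $\msp\notin\Lambda$. After a linear change, $\msp\in F$. If $F$ is smooth at $\msp$, then Lemma \ref{lemma:smooth} gives $1/\rho_\msp\leq\max\{\theta+1/n,d/n^2\}$. Otherwise $F$ becomes $zt=0$, and the same lemma with $\ell=1/n$ and $K=1+1/n$ gives $1/\rho_\msp\leq\theta+2/n$. Both bounds are at most $1/\nu$.

If $\msp\in\Lambda$, we may assume that $\msp=\msp_t\in F$.

\textbf{Case 2:} $Q_2=z^2$. The point has type (a) or (c), with third term $n(n+1)/d>1$. So $\rho_\msp\geq\nu$. The pencil spanned by $Q_1,Q_2$ contains a square, so such a point exists. It gives
$$
\frac1\nu\geq\frac1{\nu(2n+2,2,n,0)}=2-\frac1{d(n+2)}.
$$

\textbf{Case 3:} $F$ meets $\Lambda$ transversally at $\msp$. Lemma \ref{lemma:smooth} gives $3S_L(\Lambda)=2-1/d$ and $s(\msp)=2+1/(nd)$. By Theorem \ref{theorem:AZ}, a weighted blow-up with $v(\Lambda)\geq A(E)/2$ satisfies
$$
\frac1{\rho(E)}\leq2-\frac{n-1}{2nd}\leq\frac1\nu.
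$$
This includes the ordinary blow-up, with exceptional curve $E_1$. It also includes every weighted blow-up with centre $E_1\cap\widetilde\Lambda$. Indeed, its coordinates may be taken to be $z$ and $y-\phi(z)$, with weights $\alpha<\beta$. The group $\boldsymbol\mu_r$ fixes $z$ and acts nontrivially on $y$, so equivariance lets us take $\phi=0$, and $v(\Lambda)=\beta$.

For the other centres on $E_1$ we use Lemma \ref{lemma:singular}. If $F=F_1+F_2$ with $\msp\in F_1$, then Lemma \ref{lemma:intersection} gives
$$
r(\xi\widetilde\Lambda+\xi_1\widetilde F_1+\xi_2\widetilde F_2)^2=-\Big(2-\frac2n\Big)\xi^2-(\xi-\xi_1)^2-n\Big(\xi_2-\xi_1-\frac\xi n\Big)^2.
$$
For irreducible $F$ the same formula holds with $\xi_1=\xi_2$. So $\widetilde C_x$ is not big. The line $\Lambda$ has the largest ratio, so $s(\msq)\leq\frac32S_L(E_1)=1/\rho(E_1)\leq1/\nu$ for $\msq\notin\widetilde\Lambda$.

Finally, every curve through $\msp$ contains a point of Case 1 or Case 2. So $\rho_\msp\geq\nu$ by Lemma \ref{lemma:reduction}.
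\end{proof}

Proposition \ref{proposition:D} is now proved.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Main Theorem]
The formula in (1) follows from Propositions \ref{proposition:A}, \ref{proposition:B}, \ref{proposition:C} and \ref{proposition:D}. Suppose that $I\leq a$ and $c<13a$. Then $d>c+e$ and $d\geq2e$, so $d<2(a+b+c)<54a$. Hence the four monomials of (Q1) have bounded exponents. Their exponent matrix is strictly diagonally dominant, so it determines the quintuple. This proves the finiteness.

Part (2) follows from \eqref{eq:half} and Proposition \ref{proposition:D}. Part (4) is Proposition \ref{proposition:A}.

Part (3) follows from Propositions \ref{proposition:B} and \ref{proposition:C} and Theorem \ref{theorem:delta}, once we know that K-polystability implies K-stability for $d>c+e$. A $\CC^*$-action on $(S,\Delta)$ gives a derivation $\sum h_i\partial_i$ of degree zero of the coordinate ring. After subtracting a multiple of the Euler derivation, $\sum h_i\partial_if=0$. The partial derivatives form a regular sequence, so $h_i\in(\partial_jf:j\neq i)$. But $\deg h_i=a_i<d-a_j$, so $h_i=0$. Thus $(S,\Delta)$ has no nontrivial product test configuration.
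\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:ten}]
Part (4) applies to $(1,1,n,n)$. In the other families $a_1\geq2a_0$, so $\delta=3\rho_0/2$. The family $(1,4,5,7)$ is No.~4, and the rest have $d=2a_3$. A multiple factor of $G$ requires a monomial $xy^j$ or $xz^j$. There is none for $(1,2,n+2,n+3)$, $(1,3,4,6)$, $(1,4,6,9)$ and $(1,6,10,15)$, so these are No.~1. For $d=16,22,36,40$, the only monomials available for $G$ are $y^4$, $y^3z$, $z^3$, $y^5$ respectively. These are No.~2, with $(k,M)=(4,4)$, $(3,5)$, $(3,12)$, $(5,8)$.
\end{proof}

\begin{example}\label{example}
Let $S_{15}\subset\PP(1,3,5,7)$ be quasi-smooth, with $f|_{x=0}=tyz+z^3+y^5$. Here $I=a_0=1$. The curve $C_x$ is irreducible, and its only singular point is a node at $\msp_t$. By \eqref{eq:D}, $\rho_\msp\geq1$ for $\msp\neq\msp_t$. Lemma \ref{lemma:types}(b) and its proof, with $i=j=2$ and $V=1$, give $\rho_{\msp_t}=4/5$. So $\delta(S_{15})=12/5$.

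We claim that $\nu>4/5$. By Lemma \ref{lemma:upper}, we only need to consider $w=(w_0,w_1,w_2,0)$ with three positive entries. In all coordinates $f$ contains $t^2x$, $tyz$ and $z^3$, so $w(f)\leq\min\{w_0,w_1+w_2,3w_2\}$. The numerator of $\nu(w)$ minus $4/5$ times its denominator is
$$
\frac{15w_0+55w_1+63w_2-71w(f)}{75}\geq\frac{8w_2-w(f)}{75}>0.
$$
Hence $\delta(S_{15})<3\nu/I$.
\end{example}

\end{document}
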